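\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[An elementary proof of relevant sampling]{An elementary proof of the relevant sampling theorem for shift-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Relevant sampling, shift-invariant spaces, reproducing kernels, trace inequalities.}

\begin{abstract}
We give a short proof of the theorem of F\"uhr and Xian on random sampling of those functions in a finitely generated shift-invariant space that are concentrated on a cube of side $R$. The proof rests on one scalar inequality, the spectral theorem for matrices, and Markov's inequality. It needs no spectral analysis of a localization operator and quotes no matrix concentration theorem. Of the original assumptions on the generators, only the boundedness of the reproducing kernel is used, and the constants improve. We also show that two factors missing from the original statement have to be restored.
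\end{abstract}

\maketitle

\section{Introduction}

A basic question of sampling theory is whether the energy of a signal can be estimated from its values on a discrete set. The answer depends on a model for the signal. A standard model, which includes the bandlimited functions, is the shift-invariant space
\[
V(\Phi)=\overline{\rm span}\,\{\varphi_i(\cdot-m): 1\le i\le r,\ m\in\mathbb{Z}^n\}\subset {\rm L}^2(\mathbb{R}^n)
\]
with generators $\Phi=(\varphi_1,\ldots,\varphi_r)$.

In \emph{relevant sampling}, introduced by Bass and Gr\"ochenig \cite{BG10,BG13}, the points $x_1,\ldots,x_s$ are drawn at random from a cube $C_R=[-R/2,R/2]^n$. One asks for an estimate
\[
c\|f\|_2^2\le\sum_{j=1}^s|f(x_j)|^2\le C\|f\|_2^2
\]
that holds simultaneously for all members of
\[
V_{R,\delta}(\Phi)=\Big\{f\in V(\Phi):\int_{C_R}|f(x)|^2\,dx\ge(1-\delta)\|f\|_2^2\Big\}.
\]
For bandlimited functions, $O(R^n\log R)$ points suffice with high probability \cite{BG13}. F\"uhr and Xian \cite{FX} extended this to the spaces $V(\Phi)$. Later work treats other domains and norms under additional assumptions on the kernel; see for instance \cite{LSX,RS}.

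The proofs in \cite{BG13,FX} have four parts. They count the large eigenvalues of a localization operator, apply the matrix Bernstein inequality on the corresponding eigenspaces, control the remainder by a Plancherel--P\'olya inequality, and bound the number of samples in each unit cube. Estimates of the same type can instead be drawn from dimension-free concentration theorems, such as those of Hsu, Kakade and Zhang \cite{HKZ}, Minsker \cite{Min}, or Moeller and Ullrich \cite{MU}. The difficulty then lies in the quoted theorem, whose proof depends on Lieb's concavity theorem or on the noncommutative Khintchine inequality.

In this paper we replace all four parts by an induction on the number of samples, which requires none of these theorems, nor the Golden--Thompson inequality. Several ideas in it are borrowed. The use of the trace exponential goes back to Ahlswede and Winter \cite{AW}. Removing the dimension with the function $e^y-1-y$ is due to \cite{HKZ}, whose Theorem~2 is the closest relative of Theorem~\ref{thm:finite} below. Lemma~\ref{lem:trace} is an instance of the generalized Klein inequality \cite[Proposition~3]{Petz}, and we prove it by the usual argument. Mackey, Jordan, Chen, Farrell and Tropp \cite{MJCFT} already used Klein's inequality for matrix concentration, together with exchangeable pairs and a differential inequality; see \cite{MR} for dimension-free versions. What appears to be new is the choice of a scalar inequality and a weight in the trace for which the induction step takes one line.

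Section~2 states the result and compares it with \cite{FX}. Section~3 contains the trace inequality, and Section~4 applies it to sampling in finite-dimensional subspaces. The proof is completed in Section~5.

\section{Statement of the main result}

We assume throughout that $V(\Phi)\ne\{0\}$, and write $Q_Rf=f\chi_{C_R}$. The points $x_1,x_2,\ldots$ are always independent and uniformly distributed in $C_R$.

\subsection{Assumptions and sampling theorem}

The hypotheses of \cite{FX} are the following. We need only (A.1), and list the others for comparison.
\begin{enumerate}
\item[(A.0)] The integer shifts of the $\varphi_i$ form a frame of $V(\Phi)$ with upper bound $C_0$. A dual frame of integer shifts is fixed, with upper bound $\widetilde C_0$.
\item[(A.1)] There are vectors $v_x\in V(\Phi)$, $x\in\mathbb{R}^n$, such that $f(x)=\langle f,v_x\rangle$ for all $f\in V(\Phi)$, and $C_1=\sup_x\|v_x\|_2$ is finite.
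\item[(A.2)] If $\Gamma\subset\mathbb{R}^n$ has at most $N_0$ points in each cube $m+[-1/2,1/2]^n$, $m\in\mathbb{Z}^n$, then $\sum_{\gamma\in\Gamma}|f(\gamma)|^2\le C_2N_0\|f\|_2^2$ for all $f\in V(\Phi)$.
\item[(A.3)] There are $\alpha,C_3>0$ with $\|\varphi_i-Q_\rho\varphi_i\|_2^2\le C_3\rho^{-\alpha}$ for all $i$ and all $\rho>0$.
\end{enumerate}

\begin{thm}\label{thm:main}
Assume {\rm (A.1)}. Let $R^n\ge\max(1,C_1^2)$, $0<\nu\le1/2$ and $\delta,\epsilon\in(0,1)$. If
\begin{equation}\label{eq:s}
s\ge C_1^2R^n\,\frac{1+\nu/3}{\nu^2}\,\log\frac{6R^n}{\epsilon},
\end{equation}
then, with probability at least $1-\epsilon$, all $f\in V_{R,\delta}(\Phi)$ satisfy
\begin{equation}\label{eq:main}
\Big(\frac{1-\delta}{2}-\nu\Big)\frac{s}{R^n}\|f\|_2^2\le\sum_{j=1}^s|f(x_j)|^2\le C_1^2\,s\,\|f\|_2^2 .
\end{equation}
\end{thm}

The theorem of F\"uhr and Xian follows at once. It involves the constants
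\[
\alpha'=\min(n,\alpha),\qquad \beta=3+2\big(2^{n+2}rC_0\widetilde C_0^2C_3\big)^{1/\alpha}.
\]

\begin{cor}\label{cor:FX}
Assume {\rm (A.0)--(A.3)}, and let $R\ge R_0=\max\big(1,(2C_3)^{1/\alpha},C_1^{2/n}\big)$. Let $\delta,\nu,\epsilon\in(0,1)$ with $A=\frac12-\delta-\nu-12\delta C_2>0$. If
\begin{equation}\label{eq:sFX}
s\ge C_1^2R^n\,\frac{1+\nu/3}{\nu^2}\,\log\frac{2\beta^nR^{n^2/\alpha'}}{\epsilon},
\end{equation}
then, with probability at least $1-\epsilon$, all $f\in V_{R,\delta}(\Phi)$ satisfy
\begin{equation}\label{eq:FX}
AsR^{-n}\|f\|_2^2\le\sum_{j=1}^s|f(x_j)|^2\le C_1^2\,s\,\|f\|_2^2 .
\end{equation}
\end{cor}

\begin{proof}
Since $\beta\ge3$, $\alpha'\le n$ and $R\ge1$, condition \eqref{eq:sFX} implies \eqref{eq:s}. Moreover $A>0$ forces $\nu<1/2$, and $A\le(1-\delta)/2-\nu$.
\end{proof}

\begin{rem}\label{rem:printed}
The statement printed as \cite[Theorem~2]{FX} has the further hypothesis
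\begin{equation}\label{eq:extra}
\frac{\nu^2}{C_1^2(1+\nu/3)}\le3\log3-2,
\end{equation}
which we do not need. It also lacks the factor $C_1^2$ in \eqref{eq:sFX} and in \eqref{eq:FX}. Both factors are present in \cite[Theorem~14]{FX}, from which that statement is deduced, and are dropped in the deduction. For $C_1\le1$, Corollary~\ref{cor:FX} implies the statement exactly as printed. For general $C_1$ the printed statement is false, and neither factor can be omitted, as we show next.
\end{rem}

\subsection{Generators for which the factors $C_1^2$ are needed}

This example is not used in the proof. Let $n=r=1$, $K>1$, $J=[-\frac1{2K},\frac1{2K}]$ and $\varphi=\sqrt K\chi_J$. The shifts of $\varphi$ are orthonormal and have disjoint supports, and
\[
\|\varphi-Q_\rho\varphi\|_2^2=\max(0,1-K\rho)\le\frac1{4\rho}.
\]
So (A.0)--(A.3) hold with $C_0=\widetilde C_0=\alpha=1$, $C_1^2=C_2=K$ and $C_3=1/4$. This gives $\beta=7$ and $R_0=K$. Choose $R=K$, $\nu=1/4$, $\epsilon=1/2$ and $\delta=1/(5+60K)$. Then $A=1/20$, condition \eqref{eq:extra} holds, and $\varphi\in V_{R,\delta}(\varphi)$. Each sample lies in $J$ with probability $K^{-2}$.

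Without $C_1^2$, condition \eqref{eq:sFX} would allow $s=\lceil\frac{52}3K\log(28K)\rceil$. All samples of $\varphi$ then vanish with probability at least $1-s/K^2$, which tends to $1$ as $K\to\infty$. So the lower estimate would fail for large $K$.

For the upper estimate, let $K\downarrow1$ and take the least $s$ allowed by \eqref{eq:sFX}, which stays bounded. With probability $K^{-2s}\to1$ all samples lie in $J$, and then $\sum_j|\varphi(x_j)|^2=Ks>s\|\varphi\|_2^2$.

\section{A trace inequality for the exponential function}

In this section and the next, operators act on a finite-dimensional Hilbert space. For selfadjoint operators, $B\le B'$ means that $B'-B$ is positive semidefinite. Computing the trace in an eigenbasis of $S$ shows that
\begin{equation}\label{eq:mono}
\tr(SB)\le\tr(SB')\qquad\text{if } S\ge0 \text{ and } B\le B'.
\end{equation}

We use the numerator and denominator of a Pad\'e approximant of $e^x$,
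\[
p(x)=6+2x,\qquad q(x)=6-4x+x^2 .
\]
The function $e^xq(x)$ has second derivative $x^2e^x\ge0$, and its tangent at $0$ is $p$. Hence $p(x)\le e^xq(x)$ on $\mathbb{R}$, or equivalently
\begin{equation}\label{eq:scalar}
e^z\,p(y-z)\le e^y\,q(y-z)\qquad(y,z\in\mathbb{R}).
\end{equation}
Because the degrees are at most two, this inequality passes to traces.

\begin{lemma}\label{lem:trace}
If $Y,Z$ are selfadjoint and $X=Y-Z$, then $\tr\big(e^Zp(X)\big)\le\tr\big(e^Yq(X)\big)$.
\end{lemma}

\begin{proof}
Choose orthonormal bases with $Yu_k=y_ku_k$ and $Zw_l=z_lw_l$, and put $\omega_{kl}=|\langle u_k,w_l\rangle|^2$. We have $\langle Xu_k,w_l\rangle=(y_k-z_l)\langle u_k,w_l\rangle$. Parseval's identity therefore gives, for $d=0,1,2$,
\[
\langle X^du_k,u_k\rangle=\sum_l(y_k-z_l)^d\,\omega_{kl},\qquad
\langle X^dw_l,w_l\rangle=\sum_k(y_k-z_l)^d\,\omega_{kl};
\]
for $d=2$ the left-hand sides are $\|Xu_k\|^2$ and $\|Xw_l\|^2$. By \eqref{eq:scalar},
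\[
\tr\big(e^Zp(X)\big)=\sum_{k,l}e^{z_l}p(y_k-z_l)\,\omega_{kl}
\le\sum_{k,l}e^{y_k}q(y_k-z_l)\,\omega_{kl}=\tr\big(e^Yq(X)\big).\qedhere
\]
\end{proof}

\section{Random sampling in finite-dimensional subspaces}

The next estimate does not depend on the dimension of the subspace. This is why no special subspace has to be constructed, and no remainder has to be controlled.

\begin{thm}\label{thm:finite}
Assume {\rm (A.1)}. Let $H\subset V(\Phi)$ be a finite-dimensional subspace, and let $R>0$, $s\in\mathbb{N}$ and $t\ge3$. With probability at least $1-se^{-t}$, all $f\in H$ satisfy
\begin{equation}\label{eq:lower}
\sum_{j=1}^s|f(x_j)|^2\ge\frac{s}{2R^n}\|Q_Rf\|_2^2-C_1^2\,t\,\|f\|_2^2 .
\end{equation}
\end{thm}

\begin{proof}
Let $h_j$ be the orthogonal projection of $v_{x_j}/C_1$ onto $H$. Its coordinates in an orthonormal basis $(e_k)$ of $H$ are $\overline{e_k(x_j)}/C_1$, so it is a random vector, and $\|h_j\|_2\le1$. Define operators on $H$ by $T_jf=\langle f,h_j\rangle h_j$ and $M=\E T_j$. For $f\in H$,
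\begin{equation}\label{eq:forms}
\langle T_jf,f\rangle=\frac{|f(x_j)|^2}{C_1^2},\qquad
\langle Mf,f\rangle=\frac{\|Q_Rf\|_2^2}{C_1^2R^n}.
\end{equation}
Both $T_j$ and $M$ are positive semidefinite with trace at most $1$. In particular $T_j^2\le T_j$ and $M\le I$. Put
\[
X_j=T_j-\tfrac12M,\qquad Y_j=-(X_1+\cdots+X_j),\qquad W=6I-M,
\]
with $Y_0=0$. By \eqref{eq:forms}, the assertion is that $Y_s\le tI$ with probability at least $1-se^{-t}$.

The weight $W$ satisfies $5I\le W\le6I$, and it is chosen so that
\[
p(X_j)=W+2T_j\ge W,\qquad
\E\,q(X_j)=6I-2M+\E (T_j^2)-\tfrac34M^2\le W .
\]
We combine these bounds with \eqref{eq:mono} and Lemma~\ref{lem:trace}. Since $X_j=Y_{j-1}-Y_j$ is independent of $Y_{j-1}$,
\[
\E\tr\big(e^{Y_j}W\big)\le\E\tr\big(e^{Y_j}p(X_j)\big)
\le\E\tr\big(e^{Y_{j-1}}q(X_j)\big)\le\E\tr\big(e^{Y_{j-1}}W\big).
\]
By induction, $\E\tr(e^{Y_s}W)\le\tr W$.

Let $\psi(y)=e^y-1-y$, which is nonnegative on $\mathbb{R}$. Using \eqref{eq:mono}, the last inequality, and $\E Y_s=-\frac s2M$, we get
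\[
5\,\E\tr\psi(Y_s)\le\E\tr\big(\psi(Y_s)W\big)\le\frac s2\tr(MW)\le3s .
\]
For $y\ge3$ we have $(1+y)e^{-y}\le4e^{-3}<\frac25$, and so $\psi(y)\ge\frac35e^y$. Thus, if $Y_s$ has an eigenvalue greater than $t$, then $\tr\psi(Y_s)\ge\frac35e^t$. By Markov's inequality this has probability at most $se^{-t}$.
\end{proof}

\section{Proof of the main result}

We exhaust $V(\Phi)$ by finite-dimensional subspaces and then choose $t$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper estimate in \eqref{eq:main} holds for any points, since $|f(x)|\le C_1\|f\|_2$.

Let $t\ge3$, and take finite-dimensional subspaces $H_1\subset H_2\subset\cdots$ whose union is dense in $V(\Phi)$. The events that \eqref{eq:lower} holds on all of $H_N$ decrease with $N$. By Theorem~\ref{thm:finite}, their intersection has probability at least $1-se^{-t}$. By (A.1), both sides of \eqref{eq:lower} are continuous in $f$. So on this intersection \eqref{eq:lower} holds for all $f\in V(\Phi)$.

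For $t=\nu s/(C_1^2R^n)$ and $f\in V_{R,\delta}(\Phi)$, inequality \eqref{eq:lower} gives the lower estimate in \eqref{eq:main}. We must check that this $t$ satisfies $t\ge3$ and $se^{-t}\le\epsilon$.

Put $L=\log(6R^n/\epsilon)>3/2$. Condition \eqref{eq:s} says that $t\ge(\frac1\nu+\frac13)L$. Hence $t\ge\frac73L>3$ and $t\ge1/\nu$. As $C_1^2\le R^n$, it follows that $s=C_1^2R^nt/\nu\le R^{2n}t^2$. The maximum of $t^2e^{-t/7}$ over $t\ge0$ is $(14/e)^2<36$, and therefore
\[
se^{-t}\le36R^{2n}e^{-6t/7}\le36R^{2n}e^{-2L}=\epsilon^2<\epsilon.\qedhere
\]
\end{proof}

\end{document}
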